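\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title{Tight lens spaces with complex conjugation are classified by words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivariant isotopy, the tight contact structures on every lens space whose coorientation is reversed by complex conjugation. On $L(p,1)$ there are $p^2/4$ of them for $p$ even and $p-1$ for $p$ odd. We also classify the strongly invertible Legendrian unknots. Both results follow from the classification of real tight solid tori with the hyperelliptic involution, which we obtain by cutting along a convex surface and its mirror image.
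\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation of $\C^2$ preserves the orientation of the unit sphere and changes the sign of its standard contact form. It also descends to every lens space. Following \"Ozt\"urk and Salepci \cite{OS}, we call an orientation preserving involution $c$ of a 3-manifold a \emph{real structure}, and its fixed set the \emph{real part}. A positive cooriented contact structure is \emph{real} if it has a contact form with $c^*\alpha=-\alpha$. This paper determines the real tight structures on all lens spaces when $c$ is complex conjugation. The other involutions of lens spaces are not treated.

Let $T=\R^2/\Z^2$. A \emph{path} is a sequence of vectors $v_j\in\Z^2$ with
$$\det(v_j,v_{j+1})=1,\qquad v_{j-1}+v_{j+1}=a_jv_j,\qquad a_j\ge2 .$$
A \emph{block} is a maximal run of consecutive edges whose common vertices have $a_j=2$. Given coprime $p>q>0$, take a path $v_0,\dots,v_{n+1}$ with
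$$\frac{p}{p-q}=a_1-\frac1{a_2-\cdots-\frac1{a_n}} .$$
Then $L(p,q)$, the result of $-p/q$ surgery on the unknot, is $T\times I$ with its ends collapsed along $v_0$ and $v_{n+1}$. Complex conjugation is induced by $-\mathrm{id}_T$.

\begin{defi}
A \emph{word} on $v_1,\dots,v_n$ is a sequence $(\ell_1,\ep_1,\ell_2,\dots,\ep_{n-1},\ell_n)$ with entries $\pm1$. We call $\ell_j$ the \emph{label} of $v_j$ and $\ep_j$ the \emph{sign} of the edge $v_jv_{j+1}$. For $1<j<n$, the \emph{flip at $j$} replaces $\ell_j$ by $-\ell_j$ and interchanges $\ep_{j-1}$ and $\ep_j$. It is allowed if
$$\ep_{j-1}=\ep_j,\qquad\text{or if}\qquad a_j=2\ \text{ and }\ \ell_{j-1}\ne\ell_{j+1}.$$
The flips at $1$ and at $n$ change only $\ell_1$ and $\ell_n$ respectively, and are always allowed.
\end{defi}

Recall what is known. Giroux \cite{Gi2} and Honda \cite{Ho1} showed that the tight structures on $L(p,q)$ correspond to the sequences $(\ep_j)$, up to permutations within blocks. \"Ozt\"urk and Salepci \cite{OS} proved that the real tight ball is unique. Cengiz and \"Ozt\"urk \cite{CO} found a real representative of each tight structure on $L(p,q)$ for our involution, which they call type $A$. Onaran and \"Ozt\"urk \cite{OO} took up the classification problem. They settled $S^3$ and $\R P^3$, and in type $A$ they gave upper and lower bounds for $L(p,\pm1)$. We prove:

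\begin{theorem}\label{lens}
The real tight contact structures on $(L(p,q),c)$, up to equivariant isotopy, are in bijection with the words on $v_1,\dots,v_n$, up to flips. Forgetting the involution corresponds to forgetting the labels.
\end{theorem}

\begin{coro}\label{count}
The number of real tight structures on $L(p,1)$ is $p^2/4$ for $p$ even and $p-1$ for $p$ odd. On $L(p,p-1)$ it is $1$. If $n\ge2$ and $a_2,\dots,a_{n-1}\ge3$, it is $2\cdot3^{n-2}$, and a tight structure with $r$ changes of sign has exactly $2^r$ real forms.
\end{coro}

The second application concerns $(\R^3,\ker(dz-y\,dx))$ with the real structure $(x,y,z)\mapsto(x,-y,-z)$. A Legendrian knot $K$ is \emph{strongly invertible} if it is invariant and meets the axis in two points. Collari and Lisca \cite{CL} found two inequivalent such unknots with $\tb=-2$ which are Legendrian isotopic as unoriented knots. Orient $K$ so that it points along $\partial_y$ at its left real point. Let $h(K)$ be the Thurston--Bennequin number of the piecewise smooth Legendrian knot formed by one half of $K$ and the segment of the axis between its ends. The following is the equivariant counterpart of the theorem of Eliashberg and Fraser \cite{EF}.

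\begin{theorem}\label{unknot}
Two strongly invertible Legendrian unknots are isotopic through such knots if and only if they have the same $\tb$, $\rot$ and $h$. For $\tb=-n$ the values of $h$ are $-n,\dots,-1$, and each is taken by exactly $\min(-h,\,n+1+h)$ classes. This makes $\lfloor (n+1)^2/4\rfloor$ classes in all.
\end{theorem}

The method comes from \cite{OS}. One cuts along a convex surface and its disjoint mirror image, so that bypasses appear in pairs, and many pairs are incompatible with tightness. We use such pairs to factor real solid tori into basic slices, and then to compare any two factorizations.

Two statements in the literature conflict with ours. An arXiv version of \cite{OO} asserts that no basic slice is real for $-\mathrm{id}_T$; formula (\ref{graph}) below exhibits such slices. Torresani \cite{To} states that the real tight structures on the ball and on $S^3$ form $\Z$-torsors, contrary to \cite{OS} and \cite{OO}. For this reason we include a proof of uniqueness on the ball. We use no result of \cite{OO} or \cite{To}.

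Section~2 contains the convex surface theory that we need, and Section~3 the combinatorics of words. In Section~4 we state the classification of real tight solid tori, deduce Theorems~\ref{lens} and~\ref{unknot} from it, and then prove it. Isotopies of real contact structures are always equivariant and relative to the boundary. The \emph{mirror image} of an object is its image under $c$.

\section{Invariant convex tori and bypasses}

A \emph{thick torus} is $T\times I$, with the coordinate $t\in I$ increasing outwards. We orient it so that
$$\alpha_0=\cos t\,dy-\sin t\,dx$$
is a positive contact form. A \emph{solid torus} is obtained by collapsing the inner end along $v_0$. We write slopes as primitive vectors with $\det(v_0,\cdot)>0$, ordered counterclockwise, and put $d_j=\det(v_0,v_j)$. The meridian and the boundary slope of a solid torus are joined by a unique path $v_0,\dots,v_n$. The boundary slopes of a minimally twisting thick torus are joined by a unique path $v_1,\dots,v_n$, which can always be extended by some $v_0$.

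We use the following facts about ordinary contact structures. The first three are from \cite{Ho1}; see also \cite{Gi1,Gi2}.

\smallskip
\noindent{\bf(F1)} In a tight solid torus, a minimally twisting thick torus or a tight lens space, the convex tori isotopic to a level torus have exactly the slopes in $(v_0,v_n]$, $[v_1,v_n]$ or $(v_0,v_{n+1})$ respectively. Each slope occurs with two dividing curves. Slopes of disjoint tori increase weakly outwards, and the layers between them are minimally twisting. In the thick torus, a Legendrian curve isotopic to a straight curve of slope outside $[v_1,v_n]$ has negative twisting relative to the level tori.

\smallskip
\noindent{\bf(F2)} Suppose that each boundary torus has two dividing curves. Then these manifolds split along tori of slopes $v_1,\dots,v_n$ into basic slices, with signs $\ep_j$, and standard neighborhoods of Legendrian cores. Every sequence of signs gives a tight structure. The structure determines, and is determined by, the number of positive signs in each block. It is universally tight if and only if all signs agree, and then every basic slice with slopes in $[v_1,v_n]$ has that sign. Let $A$ be a suitably oriented convex meridian disc of the solid torus, or spanning annulus of the thick torus, bounded by Legendrian rulings of slope $v_0$. Then
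$$\chi(A_+)-\chi(A_-)=\sum\ep_j(d_{j+1}-d_j).$$

\noindent{\bf(F3)} An \emph{outermost chord} of $A$ is a dividing arc cutting off a half-disc that contains no other dividing curve. Its sign is that of the half-disc. Unless $A$ is a disc with a single dividing arc, such a chord yields a bypass along $\partial A$. The \emph{trace} of a family of disjoint bypasses, that is, the layer swept out by attaching them, depends only on the attaching arcs. On a torus, a bypass meeting three different dividing curves merges them into one. A bypass changes the slope exactly when there are two dividing curves and it meets them alternately. The new torus then has two dividing curves, and the two slopes are adjacent in the Farey graph.

\smallskip
\noindent{\bf(F4)} In a tight manifold, two convex surfaces with the same Legendrian boundary which are isotopic relative to it are related by a sequence of bypass attachments. This is Colin's isotopy discretization; see \cite{Ho2}.
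\smallskip

From \cite[\S\S2--3]{OS} we take the real versions of Gray stability and of the neighborhood theorems. We also use that a convex surface preserved by $c$ together with its orientation has an invariant transverse contact vector field, and that Giroux flexibility holds for it equivariantly. A surface disjoint from its mirror image needs no special theory: we apply the ordinary one near it, and copy the result by $c$.

Thick and solid tori carry the involution induced by $-\mathrm{id}_T$, called $c_1$ in \cite{OS}. Its fixed points on $T$ form the set $F=(\frac12\Z/\Z)^2$. Changes of coordinates will be equivariant, and will respect the marking of each level torus by $\Z^2$ and by $F$. A \emph{real torus} is an invariant convex torus equivariantly isotopic to a level torus. Its dividing set contains $F$, because a real contact form evaluated on an invariant vector field is an odd function. In the sphere $T/c$ the dividing set therefore consists of two arcs and some parallel circles, so it can be straightened equivariantly.

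A real torus is \emph{simple} if it has two dividing curves. Boundary tori are simple unless we say otherwise. Orient the dividing curves as positive transversals. On a simple torus of slope $v$, the curve through $0\in F$ has class $\ell v$, and we call $\ell=\pm1$ the \emph{label}. The curve through $f\in F$ then has class $\ell\chi_v(f)v$, where
$$\chi_v(f)=(-1)^{2\det(v,f)} .$$
The slope and the label determine a neighborhood of the torus, up to flexibility.

The forms $\ep\alpha_0$, $\ep=\pm1$, are real and universally tight, and they induce real structures on solid tori and lens spaces. We call these the \emph{linear models}, and fix the sign convention in (F2) so that their slices have sign $\ep$. Let $t_v$ be the argument of $v$. For small $\delta>0$ the graph
\begin{equation}\label{graph}
t=t_v-\ep\ell\delta\cos 2\pi u,\qquad u=\det(v,(x,y)),
\end{equation}
is invariant. Its characteristic foliation is nonsingular, with two hyperbolic closed leaves $u=\pm\frac14$, and is divided by $u=0$ and $u=\frac12$. So the graph is a simple real torus of slope $v$ and label $\ell$. In particular, \emph{real basic slices exist for both signs and all pairs of labels}.

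Now let $n\ge2$, and choose coordinates on the outer torus such that
\begin{equation}\label{coord}
v_n=(0,1),\qquad v_{n-1}=(1,1),\qquad v_0=d_n(1,m),\qquad m=1-d_{n-1}/d_n\in(0,1).
\end{equation}
Let the dividing curves be $x=0$ and $x=\frac12$, and let the rulings have slope $v_0$. The slopes $(k,1)$ in $(v_0,v_n]$ are the vertices $v_{n-k}$ of the last block.

A \emph{straight arc} is a segment of a ruling that joins three consecutive points of the dividing set. Its \emph{height} in $\R/\Z$ is the $y$-coordinate of its midpoint. Two straight arcs are of the same \emph{kind} if their midpoints lie on the same dividing curve. Outermost chords give arcs of the same kind exactly when they have the same sign.

Number the three strands meeting a straight arc from left to right. A bypass attached from the inside joins the upper ends of strands 1 and 2, the lower ends of strands 2 and 3, and the lower end of 1 to the upper end of 3. (Of the two possible rules, this is the one that turns $v_n$ into $v_{n-1}$.) The next lemma involves no involution. Part (a) is the mechanism behind the nonexistence results of \cite{OS}.

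\begin{lemma}\label{arcs}
Consider disjoint bypasses along straight arcs, inside a tight solid torus or a minimally twisting thick torus.
\begin{enumerate}
\item[(a)] The heights of two arcs of different kinds are more than $m/2$ apart.
\item[(b)] Suppose that both kinds occur, or that there is only one kind and some gap between consecutive heights exceeds $m$. Then attaching any of these bypasses gives a torus with two dividing curves, whose slope is a vertex of the last block.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the midpoints be $(0,y)$ and $(\frac12,y')$. Since the arcs are disjoint, $|y-y'|\ne m/2$. If $|y-y'|<m/2$, the upper ends of strands 1 and 2 of the first arc lead directly to the lower ends of strands 2 and 3 of the second. Attaching these two bypasses closes them up into a contractible dividing curve, which contradicts tightness.

(b) There is an arc, say with midpoint $(0,y)$, such that no arc of its kind has height in $(y,y+m]$. If both kinds occur, take the last one below an arc of the other kind and use (a) twice. For small $\eta>0$, consider the closed broken line through
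$$(0,y+\eta),\qquad(\tfrac12,y+\tfrac m2+\eta),\qquad(1,y+\eta).$$
Its first segment is parallel to the arcs and misses them. Its second segment can meet only arcs of the same kind with height in $[y+\eta,y+m+\eta]$, or arcs of the other kind with height within $m/2$ of $y+\eta$. There are none.

So after the attachments a curve of class $(1,0)$ still meets the dividing set twice. The slope $(1,0)$ is excluded by (F1). Hence there are two dividing curves, of some slope $(k,1)$.
\end{proof}

We now give the relative form of the main theorem of \cite{OS}, following the argument there.

\begin{prop}\label{ball}
Let $c$ be the rotation by $\pi$ of the ball $B$. Two real tight structures on $B$ which agree near $\partial B$ and make it convex are isotopic. Consequently $S^3$ has a unique real tight structure for complex conjugation.
\end{prop}

\begin{proof}
The axis $\Lambda$ is Legendrian, with its ends on the dividing curve. Remove a thin invariant standard neighborhood of $\Lambda$ and round the corners, as in \cite[\S4]{OS}. This leaves a solid torus $W$ with convex boundary, whose dividing set meets the meridian $w$ of $\Lambda$ twice. The curve $w$ is a longitude of $W$, and $c$ acts on $W$ as the translation by $w/2$. Let $v_0$ be the meridian of $W$, with $\det(v_0,w)=1$. The dividing slope is $v_0+dw$, where the sum of $d$ and the twisting along $\Lambda$ depends only on the germ along $\partial B$.

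If $d\le0$, stabilizing $\Lambda$ nonequivariantly $|d|$ times produces meridional dividing curves, and so an overtwisted disc. If $d\ge2$, take a convex meridian disc $H$ of $W$ disjoint from $cH$. It has an outermost chord. In the coordinates (\ref{coord}) we have $w=(-1,0)$. The resulting bypass and its mirror image thus have different kinds and equal heights, against Lemma~\ref{arcs}(a). Therefore $d=1$.

It follows that the two structures twist equally along $\Lambda$. By rotating the normal planes of $\Lambda$ and applying Gray stability, we make them agree near $\partial B\cup\Lambda$. The disc $H$ carries a single dividing arc, so we can make them agree near $H\cup cH$ as well. What remains is a pair of balls exchanged by $c$. Apply Eliashberg's uniqueness theorem \cite{El} to one of them, and copy the isotopy to the other. For $S^3$, first remove an invariant Darboux ball.
\end{proof}

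\section{Words and flips}

The \emph{charge} of a word is the function on $F$ given by
$$\kappa=\frac12\sum_{j=1}^{n-1}\ep_j\,(\ell_j\chi_{v_j}-\ell_{j+1}\chi_{v_{j+1}}).$$
We also put $e=\sum\ep_j$ and $\bar\kappa=\frac12(\kappa(0)+\kappa(v_0/2))$. The \emph{interior} flips, those with $1<j<n$, preserve $e$ and $\kappa$, since $a_j=2$ implies $\chi_{v_{j-1}}=\chi_{v_{j+1}}$. The flip at $1$ preserves $e$ and $\bar\kappa$, since $\chi_{v_1}(v_0/2)=-1$.

\begin{lemma}\label{words}
Two words with the same $\ell_1$, $\ell_n$, $e$ and $\kappa$ are related by interior flips in each of the following cases.
\begin{enumerate}
\item[(a)] The path $v_1,\dots,v_n$ is a single block.
\item[(b)] Each word has at most one negative sign, and none outside the first block.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] If $a_1=\dots=a_{n-1}=2$, the words with a given $\ell_n$ are classified by $(e,\bar\kappa)$, up to flips at $1,\dots,n-1$. The values of $\bar\kappa$ run from $-\frac{n-1}2$ to $\frac{n-1}2$ in unit steps, and each is taken by $\frac{n+1}2-|\bar\kappa|$ classes.
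\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $P_\ep$ for an edge of sign $\ep$ whose two labels differ, and $Q_\ep$ for one whose labels agree. The interior flips are the relations
$$P_\ep Q_{\ep'}=Q_{\ep'}P_\ep,\qquad P_\ep^2=Q_\ep^2 .$$
So $S_\ep=P_\ep^2$ is central. Every word reduces to $S_+^kS_-^l\,\mathbf P\,\mathbf Q$, where $\mathbf P$ and $\mathbf Q$ are strings of $P$'s and of $Q$'s with alternating signs. For this word, $\ell_1\kappa(0)$ is the length of $\mathbf P$ times its first sign, and $\ell_1\kappa(v_1/2)$ is the length of $\mathbf Q$ times its first sign. These numbers determine $\mathbf P$ and $\mathbf Q$. Then $e$ and $n$ determine $k$ and $l$.

(b) If no sign is negative, all interior labels can be flipped freely. Otherwise, by (a), we may assume that there are several blocks. Suppose the negative edge ends at a vertex $v_j$ interior to the first block. Then $v_{j+1}$ lies between two positive edges, so we can arrange $\ell_{j+1}\neq\ell_{j-1}$ and flip at $j$. In this way we move the negative edge to the end of the first block in both words. We then match the labels at all vertices not on this edge. The two ends of the edge have linearly independent characters $\chi_v$, so $\kappa$ forces their labels to match too.

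(c) The flip at $1$ exchanges $P_\ep$ and $Q_\ep$ in the first position. Each $Q$ in turn can be moved to the front and replaced by a $P$. So every word reduces to $S_+^kS_-^l\,\mathbf P$. Here $\ell_1=(-1)^{n-1}\ell_n$ and $\kappa(v_0/2)=0$. Hence $\bar\kappa$ determines $\mathbf P$, whose length is $2|\bar\kappa|$. The pairs $(k,l)$ with $2k+2l+2|\bar\kappa|=n-1$ are distinguished by $e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}, assuming Theorem~\ref{lens}]
For $L(p,p-1)$ we have $n=1$. If $a_2,\dots,a_{n-1}\ge3$, a class consists of the signs together with the labels at the changes of sign.

For $L(p,1)$ we have $n=p-1$ and all $a_j=2$. If $p$ is even, then $\chi_{v_n}(v_0/2)=-1$, so the flip at $n$ also preserves $\bar\kappa$. Lemma~\ref{words}(c) gives $(n+1)^2/4$ classes.

If $p$ is odd, the string $\mathbf P$ in $S_+^kS_-^l\,\mathbf P$ has odd length, so it starts and ends with the same letter. Flip at $n$, move the resulting $Q$ to the front, and flip at $1$. This shortens $\mathbf P$ by two if its length is at least three. If its length is one, it keeps the letters and reverses $\ell_n$. So every word reduces to some $S_+^kS_-^lP_\ep$ with $\ell_n=1$. This word is determined by $e$, which takes $p-1$ values.
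\end{proof}

\section{Classification of real tight contact structures on $(S^1\times D^2,c_1)$}

From now on, thick tori are minimally twisting. A \emph{factorization} of a real tight solid torus, thick torus or lens space is a family of disjoint, equivariantly parallel, simple real tori $T_1,\dots,T_n$ of slopes $v_1,\dots,v_n$ which includes the boundary. Its \emph{word} lists the labels of the tori and the signs of the basic slices between them.

\begin{theorem}\label{solid}
\begin{enumerate}
\item[(i)] Every real tight solid torus has a factorization. So does every real tight thick torus with distinct boundary slopes.
\item[(ii)] Fix a germ of slope $v_n$ and label $\ell_n$ along the boundary of a solid torus. Taking the word of a factorization is a bijection from the isotopy classes of real tight structures to the words ending in $\ell_n$, up to flips at $1,\dots,n-1$.
\item[(iii)] In such a solid torus, the twisting along the real arc through $0$, relative to an invariant meridian disc with straight boundary, is $C\pm\bar\kappa$. The constant $C$ and the sign do not depend on the word.
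\end{enumerate}
\end{theorem}

Granting this, we prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{lens}]
Split $M=L(p,q)$ along a level torus into solid tori $V_1$ and $V_2$, and let $\xi$ be real and tight. The core of $V_i$ can be made Legendrian equivariantly: do so near its two real points, approximate one half, and take the mirror image. It then has a standard neighborhood, modelled on $dz-y\,d\theta$ with the involution $(\theta,y,z)\mapsto(-\theta,y,-z)$. So there are solid tori $N_i\subset\mathrm{int}\,V_i$, bounded by simple real tori parallel to $\partial V_i$, whose slopes are adjacent to the meridians.

Take any such pair. By (F1) the slopes are $v_1+kv_0$ and $v_n+lv_{n+1}$ with $k,l\ge0$. The thick torus between them has the path
$$v_1+kv_0,\ \dots,\ v_1+v_0,\ v_1,\ \dots,\ v_n,\ v_n+v_{n+1},\ \dots,\ v_n+lv_{n+1}.$$
Factor it and keep the tori of slopes $v_1,\dots,v_n$. This is a factorization of $M$. Let $\omega(\xi)$ be its word, up to flips.

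We check that $\omega(\xi)$ is well defined. For fixed $N_2$, the tori from slope $v_1$ onwards factor the solid torus $M\setminus N_2$. By Theorem~\ref{solid}(ii) their word is unique up to flips. Each such flip either leaves the part on $v_1,\dots,v_n$ alone or is a flip of that part. Indeed, if $l>0$ the coefficient at $v_n$ is $a_n+1\ge3$, so a flip there changes no sign. Thus $\omega(\xi)$ depends neither on $N_1$ nor on the factorization. The flips are symmetric under reversal of the path, so it does not depend on $N_2$ either.

Under a small deformation of $\xi$, all these tori stay convex and keep their slopes, labels and signs. Hence $\omega$ is an isotopy invariant.

Every word is realized by gluing pieces of the linear models, and the result is tight by (F2). Two structures with the same word are isotopic, by Theorem~\ref{solid}(ii) applied on both sides of $T_n$. For $n\ge2$, each flip takes place in one of the solid tori bounded by $T_n$ or $T_1$, and so preserves the isotopy class. For $n=1$, the linear model contains tori (\ref{graph}) with both labels.
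\end{proof}

\begin{proof}[Proof of Theorem~\ref{unknot}]
Clearly $\tb$, $\rot$ and $h$ are invariants. Regard $\R^3$ as $S^3$ minus a real point $\infty$. Let $\tb(K)=-n$, and let $V$ be the exterior of an invariant standard neighborhood of $K$. The involution on the solid torus $V$ has two real arcs, so it is $c_1$ \cite{Ha}. Let $v_0$ be the oriented Seifert longitude of $K$. Let $0\in F$ be the left end of the real arc of $V$ that misses $\infty$. The path of $V$ is $v_0,\dots,v_n$ with all $a_j=2$.

Any two knots with $\tb=-n$ have standard neighborhoods that are equivariantly contactomorphic respecting these markings. So they have the same $\ell_n$. By (F2), $\rot(K)=\pm e$, with a fixed sign. The invariant meridian disc of $V$ through $0$ extends to a disc bounded by $K$, and half of this disc spans the knot defining $h$. Each half of $K$ twists by $-n/2$ relative to the disc. By Theorem~\ref{solid}(iii), $h(K)=C_n\pm\bar\kappa$, where $C_n$ depends only on $n$.

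Suppose $K$ and $K'$ have the same invariants. Lemma~\ref{words}(c) and Theorem~\ref{solid}(ii) give an equivariant contactomorphism $\phi$ of $S^3$ which takes $K$ to $K'$ and respects the coorientation and the markings. After sliding along the axis away from $K'$, it fixes $\infty$. After a translation it also fixes the origin of $\R^3$.

We now use the contact Alexander trick \cite[\S2.6]{Ge}. Conjugate $\phi$ by the equivariant dilations $(sx,sy,s^2z)$ and let $s\to0$. By equivariance the limit is $(x,y,z)\mapsto(\lambda x,\mu y,\lambda\mu z)$. Here $\lambda,\mu>0$, since $\phi$ preserves the coorientation and the direction of the axis. So $\phi$ is joined to the identity through equivariant contactomorphisms, and $K$ is equivalent to $K'$.

Every word occurs. Indeed, each tight structure on $V$ is the exterior of an ordinary Legendrian unknot. Gluing in the standard neighborhood therefore gives a real tight $S^3$, which is standard by Proposition~\ref{ball}.

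Finally, define $h'$ like $h$, using the other arc of the axis. The two invariant discs bounded by $K$ form a sphere containing the axis, and the axis has $\tb=-1$. So $h+h'=-n-1$. Moving $\infty$ to the other arc exchanges $h$ and $h'$, so they have the same set of values. This gives $C_n=-\frac{n+1}2$, and the counts follow from Lemma~\ref{words}(c).
\end{proof}

The rest of the paper proves Theorem~\ref{solid}.

\subsection{Uniqueness results for real solid tori and slices}

\begin{lemma}\label{cut}
Let $D$ be a convex meridian disc of a real tight solid torus, bounded by a ruling and disjoint from $cD$. The boundary germ and the isotopy class of the dividing set of $D$ determine the structure up to isotopy. In particular, for a given germ, there is one real tight structure if $n=1$, and one universally tight real structure of each sign if $n\ge2$.
\end{lemma}

\begin{proof}
Two structures with the same data can be made to agree near the boundary and near $D\cup cD$. After edge-rounding, the remainder consists of two invariant balls, and Proposition~\ref{ball} applies. If all signs equal $\ep$, the formula in (F2) forces $D$ to have a single region of sign $-\ep$. Then all dividing arcs are outermost chords of sign $\ep$. The linear models give existence.
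\end{proof}

\begin{prop}\label{slices}
Let $X$ be a real tight thick torus.
\begin{enumerate}
\item[(a)] If its boundary slopes are equal, $X$ is equivariantly contactomorphic to an $I$-invariant layer.
\item[(b)] If $X$ is a basic slice, it is determined up to isotopy by its boundary germ and its sign.
\item[(c)] If $X$ is universally tight and its path is a block with two edges, it has a factorization.
\item[(d)] If $X$ has a factorization, any interior flip of its word is the word of another factorization.
\end{enumerate}
\end{prop}

\begin{proof}
Let the outer slope be $(0,1)$ and the inner slope $(k,1)$, with $k\in\{0,1,2\}$. Take rulings of slope $w=(1,0)$. Put $E=\{|y|\le\frac14\}$ and $E'=\{\frac14\le y\le\frac34\}$, and make the annulus $A=\{y=\frac14\}\times I$ convex. Its two dividing arcs run from one end to the other. Otherwise a core of $A$ would miss the dividing set and could be made Legendrian with zero twisting, against (F1).

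The annuli $A$ and $cA$ cut $X$ into the real solid tori $Y=E\times I$ and $Y'=E'\times I$. After edge-rounding, $\partial Y$ has two dividing curves of class $\mu+rw$, where $\mu$ is the meridian of $Y$ and $\det(\mu,w)=1$ on $\partial Y$. If $r=0$, then $Y$ is overtwisted. If $r<0$, then $Y$ contains a convex torus of slope $w$, whose Legendrian divides contradict (F1) for $X$. So $r\ge1$, and likewise $r'\ge1$ for $Y'$.

In the sum $r+r'$ the contributions of $A$ and $cA$ cancel. The eight corners contribute a quarter turn each, and the ends of $X$ contribute $k$ turns. The signs of these terms are forced by $r,r'\ge1$, so
$$r+r'=k+2 .$$
The possible dividing sets on $A$ differ by Dehn twists. Each twist is repeated on $cA$, and so changes $r$ by $2$. Thus the boundary germ determines the parity of $r$, and $r$ determines the dividing set of $A$. Therefore $X$ is determined by $r$, $Y$ and $Y'$.

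Reparametrize $X$, moving its inner end by an equivariant isotopy, so that the structure is $I$-invariant near $A\cup cA$. If $r'=1$, Lemma~\ref{cut} allows us to make it $I$-invariant over all of $E'$. We then say that $X$ is \emph{supported over $E$}. Support over $E'$ is defined in the same way.

(a) Here $r=r'=1$, so the structure is $I$-invariant over both annuli.

(b) The pair $(r,r')$ is $(2,1)$ or $(1,2)$, as dictated by parity. By Lemma~\ref{cut} there are at most two structures. The linear models provide two, with opposite signs.

We record how the support affects the labels. A slice supported over $E'$ leaves the dividing curve through $(0,0)$ unchanged near that point, so its two labels agree. A slice supported over $E$ does the same at $f=(0,\frac12)$. Since $\chi_{(i,1)}(f)=(-1)^i$, its labels differ.

(c) Suppose $(r,r')=(2,2)$. Insert invariant collars at the inner end of $Y$ and at the outer end of $Y'$. This displays $X$ as a stack of two real basic slices.

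Suppose $(r,r')=(3,1)$. Then $Y$ is universally tight, since $\pi_1Y$ injects into $\pi_1X$. By Lemma~\ref{cut} there are at most two possibilities for $X$. Both are realized by stacking two slices of equal sign supported over $E$. The case $(1,3)$ is the same.

(d) Consider the two slices adjacent to $T_j$. If their signs agree, then by (b) they form part of a linear model. We replace $T_j$ by the graph (\ref{graph}) with the other label.

If $a_j=2$ and $\ell_{j-1}\ne\ell_{j+1}$, one slice is supported over $E$ and the other over $E'$. So they can be stacked in the opposite order, which changes the middle label. Each slice keeps its sign, since its relative Euler class is carried by the solid torus over its support.
\end{proof}

\subsection{Twisting along the real arcs}

\begin{lemma}\label{twist}
All factorizations of a real tight thick torus have the same charge. Moreover, Theorem~\ref{solid}(iii) holds for every factorization of a real tight solid torus.
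\end{lemma}

\begin{proof}
Make the dividing sets on the ends straight. For $f\in F$ the arc $\{f\}\times I$ is Legendrian, so along it the positive normal of the contact plane is a vector in $\R^2$. Start with the direction of the inner dividing curve at $f$, and turn it by less than $\pi/2$ to this normal. Follow the normal along the arc, and then turn by less than $\pi/2$ to the direction of the outer dividing curve. Let $\theta_f$ be the total angle. It is additive under stacking.

The angle does not depend on the coordinates. To see this, consider the following curve in $\R^2\times I$. It comes from infinity along the forward half of the inner dividing line, follows the positive push-off of $\{f\}\times I$, and leaves along the forward half of the outer dividing line. It turns about $\{f\}\times I$ through the angle $\theta_f$. A change of coordinates lifts to a diffeomorphism which preserves this arc and lies at bounded distance from the identity, so it preserves that angle.

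By Proposition~\ref{slices}(b), the $j$-th slice may be computed in the linear model. There the normal is $\ep_j(-\sin t,\cos t)$, and the slice contributes
$$t_{v_{j+1}}-t_{v_j}+\frac\pi2\,\ep_j\bigl(\ell_j\chi_{v_j}(f)-\ell_{j+1}\chi_{v_{j+1}}(f)\bigr).$$
Hence $\theta_f=t_{v_n}-t_{v_1}+\pi\kappa(f)$, which proves the first claim.

In a solid torus, the real arc through $0$ consists of $\{0\}\times I$, of $\{v_0/2\}\times I$, and of an arc inside $T_1$. The framing given by an invariant meridian disc with straight boundary does not depend on the disc, and is constant along the first two pieces. The third piece contributes a constant. Indeed, by Lemma~\ref{cut} the structure inside $T_1$ is unique up to reversing the coorientation, which does not affect twisting. So the twisting is a constant plus $\pm(\theta_0+\theta_{v_0/2})/2\pi$, that is, $C\pm\bar\kappa$.
\end{proof}

\subsection{Factoring real tight solid and thick tori}

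Let $n\ge2$. Let $X$ be a real tight solid torus with path $v_0,\dots,v_n$, or a real tight thick torus with path $v_j,\dots,v_n$, where $1\le j<n$. For the solid torus put $j=1$. Use the coordinates (\ref{coord}), and write $d=d_n$ and $d'=d_{n-1}$.

Let $A$ be a convex meridian disc or spanning annulus, bounded by rulings of slope $v_0$ and disjoint from $cA$. We take its outer boundary to pass through $(0,\frac1{4d})$. This curve contains $d$ straight arcs of each kind, whose heights are equally spaced and lie in $\frac1{4d}+\frac1{2d}\Z$.

The mirror image of a straight arc of height $y$ has the same kind and height $-y$. We call the arc \emph{good} if one of the two gaps between $y$ and $-y$ exceeds $m$. A \emph{good chord} is an outermost chord of $A$ on the outer boundary whose attaching arc is good.

\begin{lemma}\label{good}
The surface $A$ has a good chord. If $m<\frac12$, every outermost chord on the outer boundary is good. If $m\ge\frac12$ and $A$ is a disc, there are two good chords of the same sign.
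\end{lemma}

\begin{proof}
For $m<\frac12$ every straight arc is good, and there is an outermost chord on the outer boundary because $d>d_j$.

Let $m\ge\frac12$. An arc is good exactly when its height is within $\frac{1-m}2=\frac{d'}{2d}$ of $0$ or of $\frac12$. So exactly $d-2d'$ arcs of each kind are not good.

By reversing the coorientation if necessary, assume that the last slice is positive in some nonequivariant splitting. Then (F2) and a count of the dividing arcs give
$$\chi(A_+)-\chi(A_-)\ge(d-d')-(d'-d_j),\qquad\chi(A_+)+\chi(A_-)=d+d_j .$$
So at least $d-d'+d_j$ components of $A_+$ are discs. Each of them contains a positive segment of $\partial A$, and it is cut off by an outermost chord if it contains only one.

If $A$ is a disc, there are $d$ positive segments and $d_j=1$. The number of positive outermost chords is then at least $2(d-d'+1)-d=d-2d'+2$, so two of them are good.

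If $A$ is an annulus, there are $d+d_j$ positive segments, and so at least $d-2d'+d_j$ positive outermost chords. Fewer than $d_j$ of them lie on the inner boundary. Otherwise a core of $A$ would miss the dividing set, against (F1). So more than $d-2d'$ lie on the outer boundary, and one of these is good.
\end{proof}

For a good chord $\beta$, attach its bypass together with the mirror image. Call the resulting real torus $T_\beta$.

Let $V^\ep$ be the universally tight solid torus of sign $\ep$ with meridian $v_0$ and the same outer germ as $X$. On its meridian discs, every possible outermost chord of sign $\ep$ is present. Hence by (F3):
\begin{equation}\label{embed}
\text{\emph{the trace of bypasses coming from chords of sign $\ep$ embeds in $V^\ep$.}}
\end{equation}

\begin{prop}\label{peel}
The torus $T_\beta$ is simple. Its slope is $v_{n-1}$ or $v_{n-2}$, and is a vertex of the last block. The layer outside $T_\beta$ is universally tight and has a factorization. Consequently Theorem~\ref{solid}(i) holds.
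\end{prop}

\begin{proof}
By Lemma~\ref{arcs}(b), $T_\beta$ is simple of slope $(k,1)$. The first bypass leads to $(1,1)$ and the second moves the slope by at most one edge, so $k$ is $1$ or $2$. The layer is universally tight by (\ref{embed}). For $k=2$ it factors by Proposition~\ref{slices}(c).

Now repeat this step inside $T_\beta$ until the slope $v_j$ is reached. In a thick torus, the layer that remains is $I$-invariant by Proposition~\ref{slices}(a), and we absorb it into the adjacent slice.
\end{proof}

\subsection{Comparing two factorizations}

Let $V$ be a real tight solid torus with path $v_0,\dots,v_n$, where $n\ge2$.

\begin{lemma}\label{reduce}
Inside any real torus in $V$ of slope $s$ there is a simple real torus whose slope is $s$ or is adjacent to $s$ in the Farey graph.
\end{lemma}

\begin{proof}
Suppose there are $2k\ge4$ dividing curves. Index them by $\Z/2k$ so that $c$ acts by $i\mapsto-i$. A meridian disc disjoint from its mirror image supplies a bypass meeting some curves $i-1,i,i+1$, which it merges. Attach this bypass, and then its mirror image.

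If $i\neq-i$, then by parity the curve $-i$ is not among those merged. So the second bypass either merges three more curves, or changes the slope of a torus with two dividing curves.

If $i=-i$, the two attaching arcs are parallel and cross the same three curves. Applying the reconnection rule twice shows that the second bypass does not change the isotopy class of the dividing set.

In each case we obtain a real torus with fewer dividing curves, and its slope is unchanged unless it is simple. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{two}
Let $\beta$ and $\beta'$ be good chords of the same meridian disc. Then $V$ has a factorization containing $T_\beta$ and one containing $T_{\beta'}$ whose words are related by flips at $1,\dots,n-1$.
\end{lemma}

\begin{proof}
If the two attaching arcs share an endpoint, slide one of the bypasses slightly. Let $U$ be the trace of the two bypasses and their mirror images. It contains $T_\beta$ and $T_{\beta'}$, and its inner boundary is a real torus.

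Suppose $T^*$ is a simple real torus on or inside this boundary, whose slope is a vertex of the path. Let $X$ be the thick torus outside $T^*$. By Propositions~\ref{peel} and~\ref{slices}(a), $X$ has a factorization containing $T_\beta$ and one containing $T_{\beta'}$. Their words have the same end labels. They have the same charge by Lemma~\ref{twist}, and the same number of positive signs in each block by (F2). We complete both by a single factorization of the solid torus inside $T^*$. It is therefore enough to choose $T^*$ so that Lemma~\ref{words}(a) or (b) applies to $X$.

If $\beta$ and $\beta'$ have opposite signs, let $T^*$ be the inner boundary of $U$. By Lemma~\ref{arcs}(b) it is simple, and the path of $X$ is a single block. So Lemma~\ref{words}(a) applies.

Now let both chords be positive; the negative case is symmetric. Let $s$ be the slope of the inner boundary of $U$. Attaching the four bypasses one at a time, we see from (F3) that $U$ contains a convex torus $T'$ of slope $s$ with two dividing curves. It need not be invariant. Let $i\ge1$ be the largest index with $v_i\le s$, and put $i=1$ if there is none.

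By (\ref{embed}) and (F2), the basic slices outside $T'$ with slopes in $[v_1,v_n]$ are positive. A basic slice from $v_i$ to $v_{i+1}$ which contains one of them is then positive too. So in a nonequivariant splitting of $V$ whose tori are disjoint from or equal to $T'$, all slices from $v_i$ to $v_n$ are positive.

If $i=1$, it follows that every word of $V$ has only positive signs, and all such words are related by flips.

If $i\ge2$, Lemma~\ref{reduce} gives a simple real torus in $V\setminus U$ with slope in $[v_{i-1},s]$. The path from $v_0$ to this slope passes through $v_{i-1}$, because edges of the Farey graph do not cross. So Proposition~\ref{peel} gives a simple real torus $T^*$ of slope $v_{i-1}$ in $V\setminus U$. The layer $X$ outside it has a nonequivariant splitting in which every slice except possibly the first is positive. Hence Lemma~\ref{words}(b) applies.
\end{proof}

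\begin{proof}[Proof of Theorem~\ref{solid}]
Parts (i) and (iii) are contained in Proposition~\ref{peel} and Lemma~\ref{twist}.

For (ii), every word is realized by gluing pieces of the linear models, and the result is tight by (F2). The word determines the structure, by Lemma~\ref{cut} and Proposition~\ref{slices}(b). Interior flips do not change the structure, by Proposition~\ref{slices}(d). Nor does the flip at $1$, since by Lemma~\ref{cut} the solid torus inside $T_2$ is determined by $\ep_1$ and $\ell_2$.

It remains to show that any two factorizations of one structure on $V$ have words related by flips. We use induction on $n$. If $a_1=\dots=a_{n-1}=2$, which includes the case $n=1$, this follows from (F2), part (iii) and Lemma~\ref{words}(c). Assume that we are not in this case.

Let $D$ be a meridian disc as in the previous subsection, and let $\beta$ be a good chord. All factorizations containing $T_\beta$ have equivalent words. Inside $T_\beta$ this is the induction hypothesis, and outside it all signs agree. By Lemma~\ref{two} the resulting class does not depend on $\beta$. Call it $\omega(D)$. By Lemma~\ref{cut}, it depends only on the isotopy class of the dividing set of $D$.

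\smallskip
\emph{The word of every factorization represents some $\omega(D)$.} Apply Lemma~\ref{good} to an annulus of slope $v_0$ in the last slice. Extend this annulus to a convex meridian disc $D$ disjoint from $cD$, keeping the good chord $\beta$. The torus $T_\beta$ lies in the last slice, so it has slope $v_{n-1}$. By Proposition~\ref{slices}(a) we may replace $T_{n-1}$ by $T_\beta$ without changing the word.

\smallskip
\emph{The class $\omega(D)$ does not depend on $D$.} Two choices of $D$ project to embedded discs with the same boundary in the ball $V/c$. They miss the two branch arcs, whose complement is irreducible. So the two choices are isotopic through discs disjoint from their mirror images. Divide the isotopy into short steps with convex ends, each taking place in a region disjoint from its mirror image, and apply (F4) in these regions. We may thus assume that the second disc $D'$ is obtained from $D$ by attaching one bypass, along an arc $\gamma$.

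If $\gamma$ meets some dividing arc twice, tightness forces the dividing set to be unchanged, and we are done. Suppose $\gamma$ meets three different dividing arcs. The middle one is not outermost. If the other two are both outermost, they have opposite signs. We claim that $\gamma$ misses some good chord.

For $m\ge\frac12$, there are two good chords of the same sign by Lemma~\ref{good}, so $\gamma$ misses one. For $m<\frac12$ all outermost chords are good. If $\gamma$ met all of them, there would be only two. The dividing arcs would then be parallel, and there would be exactly three of them. This means $d=3$ and $m=\frac13$, so $n=3$ and $a_1=a_2=2$, a case that we have excluded.

So some good chord $\beta$ and its half-disc are common to $D$ and $D'$. Both discs yield the same torus $T_\beta$, and hence $\omega(D)=\omega(D')$. This completes the induction.
\end{proof}

\end{document}
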